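\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\br}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Otil}{\widetilde{O}}

\title{On the Bit Complexity of Entropic Algorithms:\\ Optimal Transport at the Price of One Sinkhorn Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give new complexity bounds for optimal transport (OT) between measures with $n$ atoms when the Gibbs kernel of the cost can be applied in subquadratic time. The price of such a product grows as the regularization $\eta$ decreases, and existing bounds call for about $1/\varepsilon$ products at the smallest regularization. First, we show that $n^{o(1)}$ of these are enough. For every cost matrix and every $\varepsilon\geq 1/n$, an $\varepsilon$-approximate plan can be computed from $n^{o(1)}\eta/\varepsilon$ randomly masked kernel products at each $\eta$ in a geometric sequence, with $n^{1+o(1)}/\varepsilon$ further work. Second, we solve OT for an arbitrary translation-invariant cost on a grid of $n$ points in time $n^{1+o(1)}/\varepsilon$ on a word RAM. Up to the factor $n^{o(1)}$, this is the time of a single Sinkhorn iteration carried out by exact fast convolution, whereas earlier methods give $\Otil(\min\{n^2,n/\varepsilon^2\})$. Finally, for every $\gamma>0$, a large enough polynomial number of problems that share an arbitrary cost matrix can be solved in time $O(n^{1+\gamma}/\varepsilon)$ each. In both settings, the range of accuracies at which OT is truly subquadratic now extends from $n^{-1/2}$ to $n^{-1}$.
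\end{abstract}

\section{Introduction}
Optimal transport (OT) asks for the cheapest way to move one probability distribution onto another. \citet{Kan42} cast it as a linear program, and it has since become a standard way to compare images, histograms and samples~\citep{PC19}. We consider the time needed to solve it to additive error $\varepsilon$, for measures with $n$ atoms and costs in $[0,1]$.

For a single unstructured cost matrix, the answer is known up to logarithmic factors. Following \citet{Cut13}, \citet{AWR17} proved that Sinkhorn runs in time nearly linear in $n^2$, and \citet{DGK18} sharpened the bound to $\Otil(n^2\varepsilon^{-2})$. \citet{LHJ22} obtained the same bound for Greenkhorn, and designed accelerated methods that gain in $\varepsilon$ while losing in $n$. \citet{JST19} removed this tradeoff with a method that takes $\Otil(1/\varepsilon)$ iterations. Flow algorithms now solve instances with polynomially bounded data exactly in time $\Otil(n^2)$~\citep{BLN20,Wic26}.

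These bounds do not cover the settings where entropic algorithms have their clearest advantage. Such algorithms access the cost through products with the Gibbs kernel $e^{-C/\eta}$. For a translation-invariant cost on a grid, each product is a convolution~\citep{Sol15,Ber20}. When many pairs of histograms share a cost, the products merge into one matrix multiplication~\citep{Cut13}. In both cases the input can have size $O(n)$ per problem, so $n^2$ is no longer a natural limit.

The obstacle is precision. Accuracy $\varepsilon$ calls for $\eta\approx\varepsilon/\log n$, and the entries of a scaling vector may then differ by factors $e^{\Theta(1/\eta)}$. Fast convolution and fast matrix multiplication rely on cancellation, and their instability at small $\eta$ is a known difficulty~\citep{PC19}. Indeed, a Sinkhorn update computes a min-plus product to within $\eta\log n$, and the standard way to do this by fast algebra uses about $1/\varepsilon$ bits per number~\citep{Yuv76}. One iteration on a grid therefore takes time $\Otil(n/\varepsilon)$. The iteration counts above then give $\Otil(n/\varepsilon^3)$ for Sinkhorn and $\Otil(n/\varepsilon^2)$ at best. Lowering $\eta$ gradually~\citep{Sch19} does not improve these bounds, since they are dominated by the last stage.

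Faster algorithms exist for special costs, such as those that separate over coordinates~\citep{ABGV18,JP26}. For a general translation-invariant cost or a general shared cost, the best bound per problem that we can extract from the literature is about $\min\{n^2,n/\varepsilon^2\}$. This gains nothing from the structure at $\varepsilon=n^{-1/2}$, which is both the pixel width of a square image and the usual scale of sampling fluctuations.

\paragraph{Contributions.} We show that almost all of the iterations can be moved to large values of $\eta$, where they are cheap.
\begin{enumerate}
\item We give a multilevel algorithm, valid for every cost matrix, that makes $n^{o(1)}\eta/\varepsilon$ masked kernel products at regularization $\eta$ (Theorem~\ref{thm:count}). Only $n^{o(1)}$ products are made at the smallest regularization. The output is an explicit sparse plan with a dual certificate.
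\item We solve OT for every translation-invariant cost on a grid of fixed dimension in time $n^{1+o(1)}/\varepsilon$ (Theorem~\ref{thm:grid}). The cost need not be convex, smooth, symmetric or separable.
\item We solve a large batch of problems with an arbitrary common cost in time $O(n^{1+\gamma}/\varepsilon)$ per problem (Theorem~\ref{thm:batch}). A batch of $n$ problems already gives $O(n^{1.372}/\varepsilon)$ per problem.
\end{enumerate}

The algorithm repeatedly solves OT on a small random set of pairs and uses the dual solutions to guide the next sample. This pattern comes from \citet{Cla95}. The closest instance of it is the matching algorithm of \citet{Ass25}, which solves $\Otil(1/\varepsilon)$ problems with $\Otil(n/\varepsilon)$ edges each and samples from weights that are not of Gibbs form. Our analysis uses the multiplicative weights potential~\citep{AHK12}, and the order of the recursive calls resembles a multigrid W-cycle. We extract pairs from products by isolating witnesses, as in \citet{Sei95}. \citet{Liu24} combined this device with rectangular matrix multiplication to solve many approximate matching problems at once, with a polynomial dependence on $1/\varepsilon$. Sampling whole diagonals of a matrix is in the spirit of \citet{AR94}. What is new is the recursion that reduces the largest constraint violation one scale at a time, together with a sampler that makes each scale cost only its own precision.

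We also state the limits of the results. They do not improve on $\Otil(n^2)$ for one unstructured instance, and they do not reduce the total number of products if all precisions are charged equally. We prove no lower bound. The $n^{o(1)}$ factor is large, and we report no experiments.

\paragraph{Organization.} Section~\ref{sec:setup} defines kernel products and restricted OT problems. Section~\ref{sec:sample} shows how to sample constraints using products. Section~\ref{sec:multi} presents and analyzes the multilevel algorithm. Section~\ref{sec:structured} applies it to the two structured settings, and Section~\ref{sec:conclusion} concludes.

\paragraph{Notation.} We write $[n]=\{1,\ldots,n\}$, $\Delta^n$ for the probability simplex, $\one$ for the all-ones vector and $\one[\cdot]$ for an indicator. The spectral norm is $\|\cdot\|$, and $\Otil$ hides powers of $\log n$. We assume that $n$ exceeds a large enough constant. The letter $A\geq1$ is a fixed constant that controls failure probabilities. The letter $\Gamma$ stands for a factor
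\[
\Gamma=2^{O(\sqrt{\log n\log\log n})}=n^{o(1)},
\]
which may change from line to line.

\section{Problem Setup}\label{sec:setup}
This section fixes the problem and the model of computation. It then describes the two operations that the algorithm uses.

\subsection{Linear programming representation}
Given $C\in[0,1]^{n\times n}$ and $r,c\in\Delta^n$, the OT problem is
\begin{equation}\label{prob:OT}
\mathrm{OT}=\min\{\langle C,X\rangle : X\one=r,\ X^\top\one=c,\ X\geq0\}.
\end{equation}
\begin{definition}
An \emph{$\varepsilon$-approximate transportation plan} is a feasible point $\widehat X$ of Eq.~\eqref{prob:OT} with $\langle C,\widehat X\rangle\leq\mathrm{OT}+\varepsilon$.
\end{definition}
We work on a word RAM with $O(\log n)$-bit words, so running times and bit complexities agree up to logarithmic factors. All entries of $C$, $r$ and $c$ are multiples of $1/Q$ for an integer $Q=n^{O(1)}$. Rounding arbitrary data to this form changes the optimal cost by $O(n/Q)$. An entry of $C$ can be read in constant time, and plans are returned as lists of their nonzero entries. We assume that $1/n\leq\varepsilon<1$, since for smaller $\varepsilon$ our bounds already follow from the $\Otil(n^2)$ flow algorithms.

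For potentials $(u,v)\in\br^n\times\br^n$, define the dual value and the constraint violations by
\[
\varphi(u,v)=u^\top r+v^\top c,\qquad g_{ij}(u,v)=u_i+v_j-C_{ij}.
\]
Both are affine in $(u,v)$. Averaging the violations against an optimal plan shows that
\begin{equation}\label{eq:weak}
\varphi(u,v)\leq\mathrm{OT}+\max_{i,j}g_{ij}(u,v).
\end{equation}

\subsection{Kernel products and their resolution}
Fix a \emph{coloring} $\chi$ of $[n]\times[n]$ with $O(n)$ colors in which no color occurs twice in a row or twice in a column. For a general matrix we use the diagonals, $\chi(i,j)=(i-j)\bmod n$. On a grid, the color of a pair of points will be their difference.

\begin{definition}\label{def:product}
Let $W\leq n^2$ be a positive integer and let $G_{ij}=\lfloor WC_{ij}\rfloor$. For $a,b\in\{-2W,\ldots,2W\}^n$, put
\[
E(W,a,b)=\{(i,j): a_i+b_j=G_{ij}\}.
\]
A \emph{kernel product at resolution $W$} takes $a$, $b$, a set $M$ of colors (the \emph{mask}) and $z\in\{0,\ldots,n\}^n$. It returns
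\[
y_i=\sum_{j=1}^n z_j\,\one[\chi(i,j)\in M]\,\one[(i,j)\in E(W,a,b)],\qquad i\in[n].
\]
The same operation with rows and columns exchanged is also called a kernel product.
\end{definition}

The name has the following explanation. Let $\xi$ be the least power of two above $n^2$, and let $K_{ij}=\one[\chi(i,j)\in M]\,\xi^{-G_{ij}}$. This is the masked Gibbs kernel of the rounded cost $G/W$ at regularization $\eta=1/(W\ln\xi)$. We have
\begin{equation}\label{eq:digits}
\big(\mathrm{diag}(\xi^{a})\,K\,\mathrm{diag}(\xi^{b})\,z\big)_i=\sum_{j:\,\chi(i,j)\in M}z_j\,\xi^{a_i+b_j-G_{ij}}.
\end{equation}
Each power of $\xi$ has total coefficient at most $n^2<\xi$. Hence $y_i$ is the units digit, in base $\xi$, of a scaled kernel product of the kind that Sinkhorn computes. The numbers involved have $O(W\log n)$ bits.

\subsection{Properties of restricted OT problems}
We use the following result of \citet[Theorem~2.1]{Wic26}. For a feasible network with polynomially bounded integer capacities, costs and demands, an integral minimum-cost flow and integral prices certifying its optimality can be found in expected time linear in the size of the network, up to logarithmic factors. The earlier almost-linear time algorithm of \citet{CKL22} would change only the form of our $n^{o(1)}$ factor.

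Let $\mathcal B=[0,1]^n\times[-1,0]^n$. Every point of $\mathcal B$ satisfies $g_{ij}\leq1$ for all $(i,j)$.

\begin{lemma}\label{lem:restricted}
Given $S\subseteq[n]\times[n]$, we can compute in expected time $\Otil(n+|S|)$ a feasible plan $X$ with at most $|S|+2n$ nonzero entries, and a point $(u,v)\in\mathcal B$ whose entries are multiples of $1/Q$, such that
\[
g_{ij}(u,v)\leq0\ \text{ for all }(i,j)\in S,\qquad \langle C,X\rangle\leq\varphi(u,v).
\]
\end{lemma}
\begin{proof}
Form a network with a supply $r_i$ at each row $i$, a demand $c_j$ at each column $j$, and a hub. Add an arc $i\to j$ of cost $C_{ij}$ for each $(i,j)\in S$. Add an arc of cost $1$ from each row to the hub, and an arc of cost $0$ from the hub to each column. Give every arc capacity $2$, scale the data by $Q$, and compute an optimal flow and prices.

The network is acyclic and carries total mass $1$, so no arc is saturated. Measuring prices relative to the hub, we therefore obtain $(u,v)$ with $u_i+v_j\leq C_{ij}$ on $S$, $u_i\leq1$ and $v_j\leq0$, such that $\varphi(u,v)$ equals the cost of the flow.

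Replace $u_i$ by $\max\{u_i,0\}$ and $v_j$ by $\max\{v_j,-1\}$. The new point lies in $\mathcal B$, and $\varphi$ has not decreased. If either $u_i$ or $v_j$ was changed, then now $u_i+v_j\leq0\leq C_{ij}$. Thus the constraints in $S$ still hold.

Finally, match the mass entering the hub greedily with the mass leaving it. This adds at most $2n$ nonzero entries to the plan. It does not increase the cost, because $C_{ij}\leq1$.
\end{proof}

\section{Sampling from Kernel Products}\label{sec:sample}
In this section, we replace the possibly dense set $E=E(W,a,b)$ by a small subset with the following property.

\begin{definition}
A set $S\subseteq E$ is a \emph{$1/R$-net} for $E$ if, for all $p,q\in\br^n$,
\[
p_i+q_j\leq0\ \text{ for all }(i,j)\in S\quad\Longrightarrow\quad|\{(i,j)\in E:p_i+q_j>0\}|\leq|E|/R.
\]
\end{definition}
The condition is uniform in $(p,q)$, so it may be applied to potentials that depend on $S$. Any subset of $E$ that contains a $1/R$-net is again a $1/R$-net.

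Independent samples from $E$ would form a net, but masking entries independently destroys the structure of a convolution. Algorithm~\ref{alg:sample} keeps or discards whole colors instead. The resulting samples are strongly correlated, and we analyze them spectrally. For an integer $2\leq R\leq n$, set
\[
m=\lceil\log_2n\rceil,\qquad\lambda=\lceil(A+5)\ln n\rceil,
\]
let $H$ be the least power of two that is at least $3(m+1)^2\lambda R^2$, and let $T=16H\lambda$.

\begin{algorithm}[ht]
\caption{\textsc{Sample}$(W,a,b)$}\label{alg:sample}
\begin{algorithmic}
\STATE For each color $s$, draw $U_s$ independently and uniformly from $\{2^{-m},2\cdot2^{-m},\ldots,1\}$.
\STATE Set $S=\emptyset$.
\FOR{$h=0,\ldots,m$ and each of $T$ independent trials}
\STATE Let $M=\{s:U_s\leq2^{-h}\}$. Put each $j\in[n]$ in $J$ independently with probability $1/(8H)$.
\STATE Compute the product $y$ for $z_j=\one[j\in J]$ and the product $y'$ for $z_j=j\,\one[j\in J]$.
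\STATE For every $i$ with $y_i=1$, add $(i,y'_i)$ to $S$.
\STATE Repeat the last two steps with rows and columns exchanged.
\ENDFOR
\STATE \textbf{Output:} $S$.
\end{algorithmic}
\end{algorithm}

\subsection{Technical lemmas}
Let $d_i$ and $d'_j$ be the numbers of pairs of $E$ in row $i$ and in column $j$. We disregard rows and columns with no pairs. Let $\pi_i$ be the least element of $\{1,2^{-1},\ldots,2^{-m}\}$ that is at least $\min\{1,H/d_i\}$, and define $\pi'_j$ in the same way from $d'_j$. Since $H/d_i\geq2^{-m}$, we have $d_i\pi_i\leq2H$, and likewise $d'_j\pi'_j\leq 2H$. Put
\[
\pi_{ij}=\max\{\pi_i,\pi'_j\},\qquad S^\circ=\{(i,j)\in E:U_{\chi(i,j)}\leq\pi_{ij}\}.
\]
Each pair of $E$ lies in $S^\circ$ with probability exactly $\pi_{ij}$. Moreover,
\begin{equation}\label{eq:pi}
\pi_{ij}<1\quad\Longrightarrow\quad\pi_{ij}\geq H/\min\{d_i,d'_j\}.
\end{equation}
The first lemma shows that $S^\circ$ is a net. The second shows that the algorithm finds all of its pairs.

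\begin{lemma}\label{lem:net}
With probability at least $1-2ne^{-\lambda}$, the set $S^\circ$ is a $1/R$-net for $E$.
\end{lemma}
\begin{proof}
Let $Z\in\br^{n\times n}$ vanish outside $E$, and for $(i,j)\in E$ set
\[
Z_{ij}=\frac{1}{\sqrt{d_id'_j}}\left(\frac{\one[(i,j)\in S^\circ]}{\pi_{ij}}-1\right).
\]
First, we bound $\|Z\|$. Write $Z=\sum_sZ^s$, where $Z^s$ keeps the entries of color $s$. These matrices are independent and have mean zero. Each has at most one nonzero entry in every row and column, and the entries with $\pi_{ij}=1$ vanish. By Eq.~\eqref{eq:pi},
\[
\|Z^s\|=\max_{i,j}|Z^s_{ij}|\leq\max_{(i,j)\in E}\frac{\min\{d_i,d'_j\}}{H\sqrt{d_id'_j}}\leq\frac1H.
\]
The matrix $\sum_s\mathbb E[Z^s(Z^s)^\top]$ is diagonal, and its $i$-th entry is at most
\[
\sum_{j:\,(i,j)\in E,\ \pi_{ij}<1}\frac1{\pi_{ij}d_id'_j}\leq\sum_{j:\,(i,j)\in E}\frac1{Hd_i}=\frac1H.
\]
The same bound holds for $\sum_s\mathbb E[(Z^s)^\top Z^s]$.

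We apply the matrix Bernstein inequality~\citep[Theorem~1.6]{Tro12}. For independent centered $n\times n$ matrices of norm at most $B$, whose two variance matrices above have norm at most $V$, it states that
\[
\Pr\Big[\Big\|\sum_sZ^s\Big\|\geq\theta\Big]\leq2n\exp\left(-\frac{\theta^2/2}{V+B\theta/3}\right).
\]
Take $B=V=1/H$ and $\theta=1/((m+1)R)\leq1$. The right side is at most $2n\exp(-3H\theta^2/8)\leq2ne^{-\lambda}$. From now on, assume that $\|Z\|\leq\theta$.

Next, consider a rectangle $I\times J$ that contains no pair of $S^\circ$. On $E\cap(I\times J)$ we have $Z_{ij}=-1/\sqrt{d_id'_j}$, and therefore
\begin{equation}\label{eq:rect}
|E\cap(I\times J)|=-\sum_{i\in I,\,j\in J}\sqrt{d_i}\,Z_{ij}\sqrt{d'_j}\leq\theta\Big(\sum_{i\in I}d_i\Big)^{1/2}\Big(\sum_{j\in J}d'_j\Big)^{1/2}.
\end{equation}

Finally, fix $p,q$ such that $F=\{(i,j):p_i+q_j>0\}$ is disjoint from $S^\circ$. Rank the $2n$ numbers $p_i$ and $-q_j$, giving equal ranks to equal numbers. Write each rank as a string of $m+1$ bits. Then $(i,j)\in F$ exactly when, at the first position where the two strings differ, the row has a $1$ and the column has a $0$.

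For a fixed position, these pairs form rectangles $I_w\times J_w$ indexed by the common prefix $w$. The sets $I_w$ are pairwise disjoint, and so are the sets $J_w$. Since $\sum_id_i=\sum_jd'_j=|E|$, Eq.~\eqref{eq:rect} and the Cauchy--Schwarz inequality show that these rectangles contain at most $\theta|E|$ pairs of $E$ in total. Summing over the $m+1$ positions gives $|E\cap F|\leq|E|/R$.
\end{proof}

\begin{lemma}\label{lem:find}
The output $S$ of Algorithm~\ref{alg:sample} is always a subset of $E$. With probability at least $1-4n^2e^{-\lambda}$, it contains $S^\circ$.
\end{lemma}
\begin{proof}
If $y_i=1$, then exactly one $j\in J$ has $(i,j)\in E$ and $\chi(i,j)\in M$, and $y'_i$ equals this $j$. Hence $S\subseteq E$.

Let $N_i=\{j:(i,j)\in E,\ U_{\chi(i,j)}\leq\pi_i\}$. The colors in row $i$ are distinct, so $|N_i|$ is binomial with mean at most $2H$. The Chernoff bound gives $\Pr[|N_i|>4H]\leq e^{-2H/3}\leq e^{-\lambda}$.

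Condition on values of $U$ for which $|N_i|\leq4H$, and consider the trials with $2^{-h}=\pi_i$. A given $j\in N_i$ is reported whenever $N_i\cap J=\{j\}$. In each trial this happens with probability at least
\[
\frac1{8H}\left(1-\frac{4H}{8H}\right)=\frac1{16H}.
\]
Thus $j$ is missed in all $T$ trials with probability at most $e^{-\lambda}$. The same argument applies to the columns, and $S^\circ$ is the union of the row lists and the column lists. A union bound gives a failure probability of at most $2(n+n^2)e^{-\lambda}$.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:sample}
Algorithm~\ref{alg:sample} makes $O(R^2\log^5n)$ kernel products at resolution $W$, takes $\Otil(nR^2)$ further time, and returns $O(nR^2\log^5n)$ pairs. With probability at least $1-n^{-A-2}$, they form a $1/R$-net for $E(W,a,b)$.
\end{theorem}
\begin{proof}
The algorithm makes $4(m+1)T=O(R^2\log^5n)$ products. Each is accompanied by $\Otil(n)$ work and yields at most $n$ pairs. By Lemmas~\ref{lem:net} and~\ref{lem:find}, the failure probability is at most $6n^2e^{-\lambda}\leq n^{-A-2}$.
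\end{proof}

\section{Multilevel Refinement}\label{sec:multi}
We now present the main algorithm. Its level $k$ returns potentials that satisfy a given list of constraints exactly and violate no constraint by more than $\delta_k$. It does so by averaging $R$ answers from level $k-1$. Those answers have violations at most $\delta_{k-1}$, so level $k$ only needs to examine the cost to a precision slightly finer than $\delta_k$.

\subsection{Algorithmic procedure}
The parameters are
\[
\Lambda=\lceil11+3\ln n\rceil,\qquad\sigma=2^{\lceil\sqrt{\log_2n\,\log_2\log_2n}\,\rceil},\qquad R=\Lambda\sigma,\qquad L=\lceil\log_\sigma(1/\varepsilon)\rceil.
\]
The tolerance and the resolution of level $k$ are
\[
\delta_k=\sigma^{-k},\qquad W_k=4R/\delta_{k-1}=4\Lambda\sigma^k.
\]
We have $R\leq n$, $\delta_L\leq\varepsilon$ and $\sigma^L\leq\sigma/\varepsilon$. In particular, $W_L\leq4R/\varepsilon\leq n^2$.

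\begin{algorithm}[ht]
\caption{\textsc{Refine}$(k,S)$}\label{alg:refine}
\begin{algorithmic}
\IF{$k=0$}
\STATE Apply Lemma~\ref{lem:restricted} to $S$, record the plan $X$, and return $(u,v)$.
\ENDIF
\STATE Compute $(u^1,v^1)=\textsc{Refine}(k-1,S)$.
\FOR{$t=1,\ldots,R-1$}
\STATE Let $(\bar u^t,\bar v^t)=\frac1t\sum_{s\leq t}(u^s,v^s)$, $a=\lfloor W_k\bar u^t\rfloor$ and $b=\lfloor W_k\bar v^t\rfloor$.
\STATE For $\ell=-1,0,\ldots,4R$, compute $S_\ell=\textsc{Sample}(W_k,a-\ell\one,b)$.
\STATE Compute $(u^{t+1},v^{t+1})=\textsc{Refine}\big(k-1,\,S\cup\bigcup_\ell S_\ell\big)$, and discard the sets $S_\ell$.
\ENDFOR
\STATE \textbf{Output:} $\frac1R\sum_{s\leq R}(u^s,v^s)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Approximating OT by Algorithm~\ref{alg:refine}}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Step 1:} Compute $(u,v)=\textsc{Refine}(L,\emptyset)$.
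\STATE \textbf{Step 2:} Let $\widehat X$ be the cheapest of the plans recorded in Step 1.
\STATE \textbf{Output:} $\widehat X$ and $(u,v)$.
\end{algorithmic}
\end{algorithm}

The output of \textsc{Refine}$(k,S)$ is the average of the $R^k$ points returned at level $0$ during the call. Each of them lies in $\mathcal B$ and satisfies the constraints in $S$. Consequently, whatever the random choices,
\begin{equation}\label{eq:inv}
(u,v)=\textsc{Refine}(k,S)\quad\Longrightarrow\quad(u,v)\in\mathcal B\ \text{ and }\ g_{ij}(u,v)\leq0\text{ for all }(i,j)\in S.
\end{equation}
Since $W_k\geq4R$, it follows that the vectors passed to \textsc{Sample} lie in the range allowed by Definition~\ref{def:product}. We say that a call to \textsc{Sample} \emph{succeeds} if it returns a $1/R$-net.

\subsection{Complexity analysis---bounding the constraint violation}
\begin{lemma}\label{lem:violation}
Suppose that every call to \textsc{Sample} made during \textsc{Refine}$(k,S)$ succeeds. Then the output satisfies $g_{ij}\leq\delta_k$ for all $(i,j)\in[n]\times[n]$.
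\end{lemma}
\begin{proof}
We use induction on $k$. The case $k=0$ holds because the output lies in $\mathcal B$ and $\delta_0=1$.

Let $k\geq1$, and abbreviate $\delta=\delta_{k-1}$ and $W=W_k$, so that $W\delta=4R$. Write $g^t_{ij}=g_{ij}(u^t,v^t)$ and $\bar g^t_{ij}=\frac1t\sum_{s\leq t}g^s_{ij}$. By the induction hypothesis, all of these numbers are at most $\delta$. Define
\[
w^t_{ij}=\exp\Big(\frac1\delta\sum_{s\leq t}g^s_{ij}\Big)=\exp\Big(\frac{t\,\bar g^t_{ij}}\delta\Big),\qquad\Phi_t=\sum_{i,j}w^t_{ij}.
\]
Thus $w^t$ is the Gibbs matrix of the running average at regularization $\delta/t$. We have $\Phi_1\leq en^2$, and we claim that
\begin{equation}\label{eq:growth}
\Phi_{t+1}\leq\Big(1+\frac{10}R\Big)\Phi_t+en^2\qquad\text{for }1\leq t<R.
\end{equation}

To prove the claim, fix $t$ and partition the pairs into the classes
\[
E_\ell=\{(i,j):a_i+b_j-\lfloor WC_{ij}\rfloor=\ell\},\qquad\ell\in\mathbb Z.
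\]
For $-1\leq\ell\leq4R$, the set $S_\ell$ is a $1/R$-net for $E_\ell$. The three roundings in the definition of $E_\ell$ give
\begin{equation}\label{eq:class}
\ell-1<W\bar g^t_{ij}<\ell+2\qquad\text{for }(i,j)\in E_\ell.
\end{equation}

First, consider the classes that are not sampled. Those with $\ell>4R$ are empty, because $W\bar g^t_{ij}\leq W\delta=4R$. If $\ell\leq-2$, then $w^t_{ij}\leq1$ and hence $w^{t+1}_{ij}\leq e$. These classes contribute at most $en^2$ to $\Phi_{t+1}$.

Next, fix a nonempty class with $-1\leq\ell\leq4R$, and put
\[
p_i=u^{t+1}_i-\bar u^t_i+\frac{\ell-1}W,\qquad q_j=v^{t+1}_j-\bar v^t_j.
\]
Since $g^{t+1}_{ij}=p_i+q_j+\bar g^t_{ij}-(\ell-1)/W$, Eq.~\eqref{eq:class} yields
\[
p_i+q_j<g^{t+1}_{ij}<p_i+q_j+\frac3W\qquad\text{for }(i,j)\in E_\ell.
\]
By Eq.~\eqref{eq:inv}, we have $g^{t+1}_{ij}\leq0$ on $S_\ell$, so $p_i+q_j\leq0$ there. By the net property, all but $|E_\ell|/R$ pairs of $E_\ell$ have $p_i+q_j\leq0$. For these pairs $g^{t+1}_{ij}<3/W\leq\delta/R$, and their weights grow by a factor of at most $e^{1/R}$.

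By Eq.~\eqref{eq:class}, any two weights $w^t_{ij}$ in $E_\ell$ differ by a factor of at most $\exp(3t/(4R))\leq e$. The exceptional pairs therefore carry at most a fraction $e/R$ of the weight of the class, and their weights grow by a factor of at most $e$. Hence
\[
\sum_{(i,j)\in E_\ell}w^{t+1}_{ij}\leq\Big(e^{1/R}+\frac{e^2}R\Big)\sum_{(i,j)\in E_\ell}w^t_{ij}\leq\Big(1+\frac{10}R\Big)\sum_{(i,j)\in E_\ell}w^t_{ij}.
\]
Summing over the classes proves Eq.~\eqref{eq:growth}.

Finally, iterating Eq.~\eqref{eq:growth} gives $\Phi_R\leq e^{10}\cdot R\cdot en^2\leq e^{11}n^3\leq e^\Lambda$. Each $w^R_{ij}$ is at most $\Phi_R$, so the violations of the output satisfy
\[
\bar g^R_{ij}\leq\frac{\Lambda\delta}R=\frac\delta\sigma=\delta_k.\qedhere
\]
\end{proof}

\subsection{Complexity analysis---bounding the number of products}
\begin{theorem}\label{thm:count}
Let $C\in[0,1]^{n\times n}$, $r,c\in\Delta^n$ and $1/n\leq\varepsilon<1$. With probability at least $1-n^{-A}$, Algorithm~\ref{alg:main} returns an $\varepsilon$-approximate transportation plan $\widehat X$ with at most $\Gamma n$ nonzero entries, and potentials with $\max_{i,j}g_{ij}(u,v)\leq\varepsilon$ and $\langle C,\widehat X\rangle\leq\varphi(u,v)$. For each $k\in[L]$, it makes at most
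\[
\frac{\Gamma}{\varepsilon W_k}
\]
kernel products at resolution $W_k$. Its remaining work takes expected time $\Gamma n/\varepsilon$.
\end{theorem}
\begin{proof}
We begin with the work. Since $L\leq1+\log n/\log\sigma$ and $\Lambda=O(\log n)$, we have $\Lambda^L\leq\Gamma$. Every fixed power of $R$ is also at most $\Gamma$. The number of calls at level $k$ is
\[
R^{L-k}=\Lambda^{L-k}\sigma^{L-k}\leq\frac{\Lambda^L\sigma}{\varepsilon\sigma^k}\leq\frac{\Gamma}{\varepsilon\sigma^k}.
\]
A call at level $k\geq1$ invokes \textsc{Sample} fewer than $R(4R+2)$ times. By Theorem~\ref{thm:sample}, it makes at most $\Gamma$ products and does at most $\Gamma n$ other work outside its recursive calls. Since $W_k=4\Lambda\sigma^k$, the bound on the number of products follows.

A set passed to level $0$ is a union of at most $L(4R+2)$ samples, so it has at most $\Gamma n$ pairs. There are at most $\Gamma/\varepsilon$ such calls. Lemma~\ref{lem:restricted} now gives the bounds on the time and on the support of $\widehat X$. All averages have denominators at most $QR^L=n^{O(1)}$, so they are computed exactly in $O(1)$ words.

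It remains to prove correctness. There are at most $\Gamma/\varepsilon\leq n^2$ calls to \textsc{Sample}, and the input of each is fixed before its randomness is drawn. By Theorem~\ref{thm:sample}, all of them succeed with probability at least $1-n^{-A}$. In that event, Lemma~\ref{lem:violation} gives $\max_{i,j}g_{ij}(u,v)\leq\delta_L\leq\varepsilon$. The value $\varphi(u,v)$ is the average of the dual values at level $0$. Each of these is at least the cost of the plan recorded with it, and hence at least $\langle C,\widehat X\rangle$. By Eq.~\eqref{eq:weak},
\[
\langle C,\widehat X\rangle\leq\varphi(u,v)\leq\mathrm{OT}+\varepsilon.\qedhere
\]
\end{proof}

The total running time follows by summing over the levels.

\begin{theorem}\label{thm:total}
Suppose that a kernel product at resolution $W$ takes time at most $\tau W$ for all $W\leq n^2$, where $\tau\geq n$. Then Algorithm~\ref{alg:main} runs in expected time $\Gamma\tau/\varepsilon$.
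\end{theorem}
\begin{proof}
By Theorem~\ref{thm:count}, the products at level $k$ take time at most $\tau W_k\cdot\Gamma/(\varepsilon W_k)=\Gamma\tau/\varepsilon$. There are $O(\log n)$ levels, and the remaining work is $\Gamma n/\varepsilon$.
\end{proof}

\begin{remark}
Resolution $W$ corresponds to $\eta=\Theta(1/(W\log n))$, so Theorem~\ref{thm:count} allows $\Gamma\eta/\varepsilon$ products at regularization $\eta$. The count decreases with $\eta$, which is the reverse of the usual bounds for annealing. This is possible because a pair found by an expensive product is handed down as an explicit constraint. All lower levels then satisfy it exactly, although their own products cannot resolve its cost.
\end{remark}

\section{Structured Costs}\label{sec:structured}
We now implement kernel products in the two settings described in the introduction. All computations use exact integer arithmetic.

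\subsection{Translation-invariant costs}
Let $\Omega=\prod_{l=1}^d\{0,\ldots,n_l-1\}$ be a grid with $n=n_1\cdots n_d$ points. The cost is $C_{xx'}=f(x-x')$, where $f:\Omega-\Omega\to[0,1]$ is any function, given by a table of at most $2^dn$ values.

\begin{theorem}\label{thm:grid}
Fix $d$. For every such cost, all marginals on $\Omega$ and all $1/n\leq\varepsilon<1$, an $\varepsilon$-approximate transportation plan can be computed with probability at least $1-n^{-A}$ in expected time
\[
\frac n\varepsilon\cdot2^{O(\sqrt{\log n\log\log n})}.
\]
\end{theorem}
\begin{proof}
Use the coloring $\chi(x,x')=x-x'$. It has at most $2^dn$ colors, and no color repeats in a row or a column. Given the input of a kernel product, form the following Laurent polynomials in the variables $\zeta=(\zeta_1,\ldots,\zeta_d)$ and $\xi$:
\[
F=\sum_{s\in M}\zeta^s\,\xi^{-\lfloor Wf(s)\rfloor},\qquad P=\sum_{x'\in\Omega}z_{x'}\,\zeta^{x'}\,\xi^{b_{x'}}.
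\]
The required output $y_x$ is the coefficient of $\zeta^x\xi^{-a_x}$ in $FP$.

In $FP$, the exponent of $\zeta_l$ ranges over an interval of at most $3n_l$ integers, and that of $\xi$ over an interval of at most $5W+1$ integers. The coefficients lie in $\{0,\ldots,n^2\}$. After shifting the exponents and substituting suitable powers of two for the variables, we can therefore read $FP$ from one product of integers with $O(nW\log n)$ bits. This takes time $\Otil(nW)$~\citep{SS71}. Exchanging rows and columns replaces $\zeta^s$ by $\zeta^{-s}$ and interchanges $a$ and $b$. Theorem~\ref{thm:total} applies with $\tau=\Otil(n)$.
\end{proof}

\begin{remark}
For square images at pixel accuracy $\varepsilon=n^{-1/2}$, the running time is $n^{3/2+o(1)}$, while the earlier general bounds give $\Otil(n^2)$. The exponent $3/2$ was known for costs that separate over the two coordinates, where it is attained by an exact algorithm~\citep{ABGV18,JP26}. At this accuracy it now holds for every translation-invariant cost, including concave, truncated and anisotropic ones.
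\end{remark}

\subsection{Shared costs}
Let $\omega(\beta)$ be the exponent of multiplying an $n\times n$ matrix by an $n\times\lceil n^\beta\rceil$ matrix over $\mathbb Q$. Counting inputs gives $\omega(\beta)\geq\max\{2,1+\beta\}$. It is known that $\omega(1)<2.372$~\citep{ADV25} and that $\inf_{\beta>0}(\omega(\beta)-\beta)=1$~\citep{LR83}.

\begin{theorem}\label{thm:batch}
Fix $\beta,\gamma>0$. Let $C\in[0,1]^{n\times n}$ be arbitrary, and let $1/n\leq\varepsilon<1$. Given $N=\lceil n^\beta\rceil$ pairs of marginals, $\varepsilon$-approximate transportation plans for all of them can be computed with probability at least $1-1/n$ in expected total time
\[
O\big(n^{\omega(\beta)+\gamma}/\varepsilon\big).
\]
In particular, for every $\gamma>0$ there is a $\beta$ for which the time per problem is $O(n^{1+\gamma}/\varepsilon)$.
\end{theorem}
\begin{proof}
Use the diagonal coloring and take $A=\beta+2$. Run $N$ copies of Algorithm~\ref{alg:main} side by side, giving corresponding calls to \textsc{Sample} the same random bits. Each copy has the distribution analyzed in Theorem~\ref{thm:count}, so a union bound gives the success probability.

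The sequence of resolutions and masks does not depend on the marginals. At each step, all copies therefore request a product with the same $W$, the same $M$ and the same orientation. Let copy $t$ supply the vectors $a^t,b^t,z^t$. With $\xi$ as in Eq.~\eqref{eq:digits}, define the integer matrices
\[
K'_{ij}=\one[\chi(i,j)\in M]\,\xi^{W-G_{ij}},\qquad V_{jt}=z^t_j\,\xi^{2W+b^t_j}.
\]
The output for row $i$ of copy $t$ is the digit of $(K'V)_{it}$ in position $3W-a^t_i$, in base $\xi$. The other orientation uses the transpose of $K'$.

We compute $K'V$ with $O(n^{\omega(\beta)+\gamma/2})$ arithmetic operations, by recursing to depth $O(\log n)$ on a fixed bilinear identity with rational coefficients. After the denominators of this identity are cleared, all intermediate values are integers with $O(W\log n)$ bits. Each operation then takes time $\Otil(W)$, and the $N$ products together take time $\Otil(n^{\omega(\beta)+\gamma/2}W)$.

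By Theorem~\ref{thm:count}, all products take time at most $\Gamma n^{\omega(\beta)+\gamma/2}/\varepsilon$, and the remaining work is $\Gamma n^{1+\beta}/\varepsilon$. Both are within the stated bound. For the last assertion, choose $\beta$ with $\omega(\beta)-\beta\leq1+\gamma/2$ and apply the bound with $\gamma/2$ in place of $\gamma$.
\end{proof}

\begin{remark}
Bootstrap replicates of an empirical OT cost are reweightings of the same $n$ points, so they share a cost matrix. For $n$ replicates at accuracy $n^{-1/2}$, Theorem~\ref{thm:batch} gives time $O(n^{1.872})$ per replicate, with no assumption on the cost or on the dimension of the data. The exponent tends to $3/2$ for larger polynomial batches.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have shown that approximating OT requires only $n^{o(1)}$ kernel products at the smallest regularization. When the price of a product is proportional to its resolution, every level of the multilevel algorithm costs about the same, and the whole problem is solved in essentially the time of one product at the finest level. This gives the bound $n^{1+o(1)}/\varepsilon$ for translation-invariant costs on grids and the amortized bound $O(n^{1+\gamma}/\varepsilon)$ for shared costs.

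Several questions remain. First, each level loses a factor of order $\log n$, and removing this loss might reduce $\Gamma$ to a power of $\log n$. It would also be useful to know whether a few sparse Sinkhorn iterations can replace the exact solver at level $0$. Second, our sampler needs masks that preserve the structure of the kernel, and we do not have such masks for geodesic costs on general meshes. Finally, the recursion uses little about the dual objective beyond averaging, which suggests applying it to robust and unbalanced transport.

\begin{thebibliography}{99}\small
\bibitem[Alman et~al.(2025)]{ADV25} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{SODA}, 2025.
\bibitem[Alon and Roichman(1994)]{AR94} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures \& Algorithms}, 5, 1994.
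\bibitem[Altschuler et~al.(2017)]{AWR17} J.~Altschuler, J.~Weed and P.~Rigollet. Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. In \emph{NeurIPS}, 2017.
\bibitem[Arora et~al.(2012)]{AHK12} S.~Arora, E.~Hazan and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8, 2012.
\bibitem[Assadi(2025)]{Ass25} S.~Assadi. A simple $(1-\varepsilon)$-approximation semi-streaming algorithm for maximum (weighted) matching. \emph{TheoretiCS}, 2025. arXiv:2307.02968.
\bibitem[Auricchio et~al.(2018)]{ABGV18} G.~Auricchio, F.~Bassetti, S.~Gualandi and M.~Veneroni. Computing Kantorovich--Wasserstein distances on $d$-dimensional histograms using $(d+1)$-partite graphs. In \emph{NeurIPS}, 2018.
\bibitem[Berman(2020)]{Ber20} R.~J. Berman. The Sinkhorn algorithm, parabolic optimal transport and geometric Monge--Amp\`ere equations. \emph{Numerische Mathematik}, 145, 2020.
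\bibitem[van~den Brand et~al.(2020)]{BLN20} J.~van~den Brand, Y.~T. Lee, D.~Nanongkai, R.~Peng, T.~Saranurak, A.~Sidford, Z.~Song and D.~Wang. Bipartite matching in nearly-linear time on moderately dense graphs. In \emph{FOCS}, 2020.
\bibitem[Chen et~al.(2022)]{CKL22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.
\bibitem[Clarkson(1995)]{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 42, 1995.
\bibitem[Cuturi(2013)]{Cut13} M.~Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. In \emph{NeurIPS}, 2013.
\bibitem[Dvurechensky et~al.(2018)]{DGK18} P.~Dvurechensky, A.~Gasnikov and A.~Kroshnin. Computational optimal transport: complexity by accelerated gradient descent is better than by Sinkhorn's algorithm. In \emph{ICML}, 2018.
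\bibitem[Jacobs and Phillips(2026)]{JP26} P.~M. Jacobs and J.~M. Phillips. Optimizing computational-statistical runtime for Wasserstein distance estimation. arXiv:2605.20122, 2026.
\bibitem[Jambulapati et~al.(2019)]{JST19} A.~Jambulapati, A.~Sidford and K.~Tian. A direct $\Otil(1/\epsilon)$ iteration parallel algorithm for optimal transport. In \emph{NeurIPS}, 2019.
\bibitem[Kantorovich(1942)]{Kan42} L.~V. Kantorovich. On the translocation of masses. \emph{Doklady Akademii Nauk SSSR}, 37, 1942.
\bibitem[Lin et~al.(2022)]{LHJ22} T.~Lin, N.~Ho and M.~I. Jordan. On the efficiency of entropic regularized algorithms for optimal transport. \emph{Journal of Machine Learning Research}, 23, 2022. arXiv:1906.01437.
\bibitem[Liu(2024)]{Liu24} Y.~P. Liu. On approximate fully-dynamic matching and online matrix-vector multiplication. In \emph{FOCS}, 2024. arXiv:2403.02582.
\bibitem[Lotti and Romani(1983)]{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoretical Computer Science}, 23, 1983.
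\bibitem[Peyr\'e and Cuturi(2019)]{PC19} G.~Peyr\'e and M.~Cuturi. Computational optimal transport. \emph{Foundations and Trends in Machine Learning}, 11, 2019.
\bibitem[Schmitzer(2019)]{Sch19} B.~Schmitzer. Stabilized sparse scaling algorithms for entropy regularized transport problems. \emph{SIAM Journal on Scientific Computing}, 41, 2019.
\bibitem[Sch\"onhage and Strassen(1971)]{SS71} A.~Sch\"onhage and V.~Strassen. Schnelle Multiplikation gro{\ss}er Zahlen. \emph{Computing}, 7, 1971.
\bibitem[Seidel(1995)]{Sei95} R.~Seidel. On the all-pairs-shortest-path problem in unweighted undirected graphs. \emph{Journal of Computer and System Sciences}, 51, 1995.
\bibitem[Solomon et~al.(2015)]{Sol15} J.~Solomon, F.~de~Goes, G.~Peyr\'e, M.~Cuturi, A.~Butscher, A.~Nguyen, T.~Du and L.~Guibas. Convolutional Wasserstein distances: efficient optimal transportation on geometric domains. \emph{ACM Transactions on Graphics}, 34, 2015.
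\bibitem[Tropp(2012)]{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12, 2012.
\bibitem[Wice(2026)]{Wic26} A.~Wice. Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.
\bibitem[Yuval(1976)]{Yuv76} G.~Yuval. An algorithm for finding all shortest paths using $N^{2.81}$ infinite-precision multiplications. \emph{Information Processing Letters}, 4, 1976.
\end{thebibliography}

\end{document}
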